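\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\unc}{\mathrm{unc}}

\begin{document}

\title[Electrical networks beyond the disk]{Electrical networks beyond the disk, total positivity and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

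\begin{abstract}
In grove coordinates, the compactified space of electrical networks in a disk is a non-negative part of a Lagrangian Grassmannian, so finitely many polynomial equations and inequalities describe it. We prove that no such description survives when the disk acquires a hole. The space of networks in an annulus with ten boundary nodes is not semialgebraic, and neither is its compactification. For networks in an annulus with $51$ nodes, no algorithm decides whether a polynomial inequality between grove measurements is valid. We show next that annular networks can be recognised among arbitrary networks by the vanishing of certain grove measurements. It follows that the spaces of all networks, of all planar networks, and of networks on any orientable bordered surface other than the disk are not semialgebraic either, and that their strict polynomial inequalities are undecidable for a fixed number of nodes. The proof applies Lam's embedding to an annulus cut open along a seam.
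\end{abstract}

\maketitle

MSC2020: 05C05, 14M15, 14P10, 03D35, 82B20

Key words: electrical networks, groves, non-negative Grassmannian, semialgebraic sets, undecidability.

\tableofcontents

\section{Introduction}

A spanning forest of an electrical network partitions the nodes according to the trees which contain them. The total weight $L_\sigma$ of the forests inducing a partition $\sigma$ is called a grove measurement. Up to a common factor, these numbers are the connection probabilities of a random spanning forest. The basic problem about them is to say which vectors $(L_\sigma)$ occur.

For networks drawn in a disk with $n$ nodes on the boundary the answer is complete. Every such network reduces to one with at most $\binom n2$ edges \cite{CIM,CGV}, and the ratios of its grove measurements are polynomials in the entries of the response matrix \cite{KW1}. Lam \cite{L} used the $L_\sigma$ as projective coordinates and asked for the closure of the resulting set. He found that it is a linear slice of $\Gr_{\geq0}(n-1,2n)$ with finitely many cells. In \cite{BGKT,CGS} the corresponding complex slice was identified with a Lagrangian Grassmannian. In particular the space is semialgebraic, and by Tarski's theorem one can decide whether any given polynomial inequality holds on it.

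The first case beyond the disk is the annulus. Parts of the theory have been carried over to it: the inverse problem was studied in \cite{LP}, and connection probabilities were computed in \cite{KW2} by means of the line bundle Laplacian. Kenyon and Wilson point out there that characterising the boundary data of networks on a surface is an open problem. One would like to know what takes the place of the Lagrangian Grassmannian, on a surface or with no planarity assumption at all.

In this paper we prove that, for grove measurements, no semialgebraic set can take its place. Our main result is Theorem \ref{main}. It says the following.
\begin{itemize}
\item For networks in an annulus with at least five nodes on each boundary circle, neither the set of vectors $(L_\sigma)$ nor its closure is semialgebraic.
\item For networks in an annulus with $30$ nodes on one circle and $21$ on the other, no algorithm decides whether a homogeneous integer polynomial in the $L_\sigma$ is always non-negative.
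\item Take any class of networks containing the annular ones, for example all networks or all planar networks. With ten nodes its set of vectors $(L_\sigma)$ is not semialgebraic. With $51$ nodes no algorithm decides whether a homogeneous integer polynomial in the $L_\sigma$ is always positive.
\end{itemize}
The number of nodes is fixed in each statement, so these are properties of individual subsets of a finite-dimensional projective space.

Total positivity, which gives the finite description in the disk, is also what destroys it in the annulus. Suppose that $m$ disjoint trees cross the annulus. Lam's embedding implies that the generating polynomial of their winding number has only negative roots, and all polynomials with negative roots occur. The grove measurements record the winding only modulo $m$. We show that this is enough to detect the multiplicities of the roots, which are integers. To pass to arbitrary graphs we prove a cylindrical version of the two disjoint paths theorem: a network with $m\geq5$ disjoint paths is equivalent to an annular one exactly when it has no grove of certain explicit types.

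Several of the ingredients have predecessors. For dimers, real-rootedness of winding polynomials is a boundary case of the Harnack property of \cite{KOS}, and Pylyavskyy \cite{Py} proved a stronger coefficientwise statement on the cylinder. Theorem \ref{roots} is the counterpart for groves, and we derive it directly from \cite{L,BGKT}. The method of encoding Diophantine equations in the corners of a set of densities is that of Hatami and Norin \cite{HN}. It was developed for power sums in \cite{BRW,ABDR,DS}, and Section \ref{sec:integer} adapts it to polynomials known only modulo $z^m-1$. Section \ref{sec:recognise} relies on the two disjoint paths theorem and on Tutte's idea of stable bridges. To our knowledge Theorem \ref{annular}, Theorem \ref{main} and the corollaries of the latter are new.

\subsection{Organisation of the paper}

Section \ref{sec:background} fixes the notation and recalls Lam's embedding.

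In Section \ref{sec:winding} we determine the winding polynomials of annular networks.

In Section \ref{sec:recognise} we characterise annular networks by the vanishing of grove measurements.

In Section \ref{sec:integer} we show that a polynomial with negative roots, reduced modulo $z^m-1$, still detects integers.

Section \ref{sec:main} contains the main theorem.

In Section \ref{sec:app} we apply it to surfaces, to the reduction of networks and to unweighted graphs, and we list what remains open.

\section{Electrical networks}\label{sec:background}

\subsection{Groves}

An \emph{electrical network} $\Gamma$ is a finite graph with positive conductances on its edges and a labelled set of vertices called \emph{nodes}. The other vertices are \emph{interior}. We assume that every connected component contains a node. No embedding is assumed unless we say so. The \emph{response matrix} $\Lambda$ is the Schur complement of the positive semidefinite Laplacian onto the nodes. It sends voltages at the nodes to the currents entering the network there.

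\begin{definition}
A \emph{grove} is a spanning forest each of whose trees contains a node. Its weight $\wt(F)$ is the product of the conductances of its edges. For a partition $\sigma$ of the nodes, the \emph{grove measurement} $L_\sigma(\Gamma)$ is the total weight of the groves whose trees induce $\sigma$.
\end{definition}

We write $\unc$ for the partition into singletons. Since $L_\unc>0$, the measurements define a point of real projective space, the \emph{grove vector} of $\Gamma$. Two networks are \emph{equivalent} if they have the same grove vector. For a class $\C$ of networks with a common set of nodes, $\G(\C)$ denotes the set of their grove vectors.

Deleting a loop and merging parallel edges do not change the grove vector. We need one more move. By the \emph{neighbours} of a set of vertices we mean the vertices outside the set which are adjacent to it.

\begin{lemma}\label{three}
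Let $U$ be a set of interior vertices with at most three neighbours. Then $\Gamma$ is equivalent to a network obtained by deleting $U$ and adding edges between its neighbours.
\end{lemma}

\begin{proof}
Let $\Gamma_U$ consist of the edges incident to $U$, with the neighbours of $U$ as nodes, and let $\Lambda$ be its response matrix. By the matrix-tree theorem, the partition whose only non-singleton block is $\{i,j\}$ has measurement $-\Lambda_{ij}L_\unc$. If there are three nodes, the one-block partition has measurement $(\Lambda_{11}\Lambda_{22}-\Lambda_{12}^2)L_\unc$. Hence $\Gamma_U$ is equivalent to the complete graph on its nodes with conductances $-\Lambda_{ij}\geq0$, edges of conductance zero being omitted.

A grove of $\Gamma$ is the union of a grove of $\Gamma_U$ and a set of other edges. Whether such a union is a grove, and which partition it induces, depends on the first part only through its partition. So the replacement multiplies all $L_\sigma(\Gamma)$ by the same positive number.
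\end{proof}

\subsection{Lam's embedding}

The non-negative Grassmannian $\Gr_{\geq0}$ consists of the subspaces whose non-zero Pl\"ucker coordinates all have the same sign. The subspaces for which moreover no Pl\"ucker coordinate vanishes are dense in it \cite{P}. We use Lam's embedding in the explicit form of \cite[Theorem 3.3]{BGKT}.

\begin{theorem}[\cite{L,BGKT}]\label{lam}
Let a network be drawn in a disk with nodes $1,\dots,N$ in cyclic order on the boundary. For $u\in\R^N$ put $I=\Lambda u$ and $u_{N+1}=u_1$. The vectors of $\R^{2N}$ whose coordinates number $2j-1$ and $2j$ are
\[
(-1)^{j-1}I_j\qquad\text{and}\qquad(-1)^{j-1}(u_j-u_{j+1})
\]
form a subspace $X\in\Gr_{\geq0}(N-1,2N)$.
\end{theorem}

The rows of the matrix $\Omega_N$ of \cite{BGKT} are the vectors obtained from $u=(-1)^{i-1}e_i$.

\subsection{Networks in an annulus}

Let $\A(n_1,n_2)$ be the class of networks which can be drawn in an annulus with $n_1$ prescribed nodes on one boundary circle and $n_2$ on the other, in prescribed cyclic orders. In $\A(m,m)$ we call the nodes $a_1,\dots,a_m$ and $b_1,\dots,b_m$. Both families are numbered in the same direction around the hole, and indices are read modulo $m$. Put
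\[
\tau_j=(a_1b_{1+j}\,|\,a_2b_{2+j}\,|\cdots|\,a_mb_{m+j}),\qquad j=0,\dots,m-1.
\]

Fix a \emph{seam}: a simple arc which starts on the boundary between $a_m$ and $a_1$, ends on the boundary between $b_m$ and $b_1$, avoids the vertices and is transversal to the edges. Lift the nodes to sequences $(a_i)_{i\in\Z}$, $(b_i)_{i\in\Z}$ in the universal cover, so that the indices $1,\dots,m$ lie between two consecutive lifts of the seam.

Call a grove \emph{traversing} if each of its trees contains exactly one $a_i$ and exactly one $b_j$. The lifts of its trees are disjoint, so there is a single integer $w=w(F)$ such that they join $a_i$ to $b_{i+w}$ for all $i\in\Z$. The partition of $F$ is $\tau_{w\bmod m}$. The $m$ paths of $F$ from the nodes $a_i$ to the nodes $b_j$ cross the seam $\sum_{i=1}^m\lfloor(i+w-1)/m\rfloor=w$ times in total, counted with signs.

\begin{definition}
The \emph{winding polynomial} of $\Gamma\in\A(m,m)$ is the Laurent polynomial
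\[
f_\Gamma(z)=\sum_{F\text{ traversing}}\wt(F)\,z^{w(F)}.
\]
\end{definition}

For a Laurent polynomial $f$, let $[f]_j$ be the sum of the coefficients whose exponents are congruent to $j$ modulo $m$. Then
\begin{equation}\label{fold}
L_{\tau_j}(\Gamma)=[f_\Gamma]_j.
\end{equation}

\section{The winding polynomial and the Grassmannian}\label{sec:winding}

In this section we describe all winding polynomials. Call a Laurent polynomial \emph{admissible} if it has the form
\[
c\,z^s\prod_l(1+x_lz),\qquad c>0,\quad s\in\Z,\quad x_l\geq0.
\]

\begin{example}\label{stack}
Let $m\geq2$, $T\geq1$ and $x_1,\dots,x_T\geq0$. The \emph{stack} $S(x_1,\dots,x_T)$ has vertices $v_{i,h}$, where $i\in\Z/m$ and $0\leq h\leq T$, and nodes $a_i=v_{i,0}$, $b_i=v_{i,T}$. Its $h$-th layer consists of the edges $v_{i,h-1}v_{i,h}$ and $v_{i,h-1}v_{i+1,h}$. The edge $v_{m,h-1}v_{1,h}$ has conductance $x_h$ and is omitted if $x_h=0$. All other edges have conductance $1$. Each layer is a zigzag around the hole, so the stack lies in $\A(m,m)$. We choose the seam so that it meets only the edges $v_{m,h-1}v_{1,h}$.

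Each of the $m$ paths of a traversing grove visits every level, and a level has only $m$ vertices. So the grove is a choice of a perfect matching in each layer. A cycle of length $2m$ has two perfect matchings, and therefore
\[
f_{S(x_1,\dots,x_T)}(z)=\prod_{h=1}^T(1+x_hz).
\]
\end{example}

Up to a monomial factor there are no other winding polynomials.

\begin{theorem}\label{roots}
For every $\Gamma\in\A(m,m)$ the polynomial $f_\Gamma$ is zero or admissible.
\end{theorem}

We first prove a statement about the Grassmannian.

\begin{lemma}\label{pencil}
Let $X$ be a non-negative subspace of dimension $l+q$, and denote the first $2l+q$ coordinates of the ambient space, in this order, by
\[
\xi_l,\dots,\xi_1,\quad\theta_1,\dots,\theta_q,\quad\eta_1,\dots,\eta_l.
\]
Let $\Sigma$ be the set of $t\in\mathbb C$ for which $X\otimes\mathbb C$ contains a non-zero vector with $\theta_1=\dots=\theta_q=0$ and $\eta_j=(-1)^jt\,\xi_j$ for all $j$. Then either $\Sigma=\mathbb C$ or $\Sigma\subset\R$.
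\end{lemma}

\begin{proof}
The set $\Sigma$ is the zero set of the determinant of $l+q$ linear forms on $X$. This determinant is a polynomial in $t$ whose coefficients are linear in the Pl\"ucker coordinates. By density and Hurwitz's theorem it suffices to prove that $\Sigma\subset\R$ when all Pl\"ucker coordinates are positive.

In that case the $\xi_i$ and $\theta_i$ are coordinates on $X$. On the subspace $\theta=0$ we can write $\eta_j=\sum_i(-1)^{q+i-1}M_{ij}\xi_i$. The minor of $M$ with rows $I$ and columns $J$ is a ratio of two Pl\"ucker coordinates: the numerator is obtained from the denominator, which is indexed by all the $\xi_i$ and $\theta_i$, by exchanging $(\xi_i)_{i\in I}$ for $(\eta_j)_{j\in J}$. So all minors of $M$ are positive, and its eigenvalues are real by the theorem of Gantmacher and Krein \cite{GK}. The equations $\eta_j=(-1)^jt\xi_j$ say that $((-1)^i\xi_i)_i$ is an eigenvector of $M^T$ with eigenvalue $(-1)^{q-1}t$.
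\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}]
Assume $f_\Gamma\neq0$. Its coefficients are non-negative, so it suffices to show that its non-zero roots are real.

Let $\phi(e)$ be the signed number of crossings of an oriented edge $e$ with the seam. For $e$ going from $v$ to $v'$ and $t\neq0$ put $(\partial_tu)(e)=u(v)-t^{\phi(e)}u(v')$. The twisted Laplacian is $\partial_{1/t}^T\,\mathrm{diag}(c)\,\partial_t$, where $c$ is the vector of conductances. Delete its columns $a_i$ and its rows $b_i$, and call the resulting square matrix $\Delta(t)$.

We expand $\det\Delta(t)$ by the Cauchy--Binet formula, as in the matrix-tree theorem for line bundles \cite{F,KW2}. A set of edges can contribute only if each of its components is either a tree with exactly one $a_i$ and one $b_j$, or has no node and contains a non-contractible cycle. Such a cycle would meet the paths joining the two circles, so only traversing groves contribute. On a forest the twist can be removed by rescaling the vertices. This shows that the term of $F$ is $t^{w(F)}$ times its term in the ordinary all-minors theorem. The latter equals $\wt(F)$ times the sign $(-1)^{(m-1)w(F)}$ of the cyclic shift, up to a sign independent of $F$. Thus
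\begin{equation}\label{det}
\det\Delta(t)=\pm f_\Gamma\bigl((-1)^{m-1}t\bigr).
\end{equation}
The kernel of $\Delta(t)$ consists of the functions on the universal cover which are multiplied by $t$ under the deck transformation, vanish at the $a_i$, and are harmonic everywhere except at the $b_i$.

Subdivide the edges at their intersections with the seam, keeping the series resistance of each edge. This does not affect the kernel. Let $s_1,\dots,s_p$ be the new vertices, listed along the seam. Cutting along the seam gives a network in a disk with $N=2m+2p$ nodes, in the cyclic order
\[
s_p,\dots,s_1,\quad a_1,\dots,a_m,\quad s'_1,\dots,s'_p,\quad b_m,\dots,b_1.
\]
Elements of the kernel correspond to boundary voltages $u$ of this network such that
\begin{equation}\label{bc}
u(a_i)=0,\qquad I(a_i)=0,\qquad u(s'_k)=t\,u(s_k),\qquad I(s_k')=-t\,I(s_k).
\end{equation}

Let $X$ be the subspace of Theorem \ref{lam}, and name its coordinates as in Lemma \ref{pencil} with $l=2p$ and $q=2m-1$. Note that $l+q=N-1$. Up to sign, the coordinates $\theta$ are the currents $I(a_i)$ and the differences $u(a_i)-u(a_{i+1})$ for $i<m$. With $s_0=a_1$ and $s_0'=a_m$, the others are
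\begin{align*}
\xi_{2k-1}&=(-1)^{p-k}\bigl(u(s_k)-u(s_{k-1})\bigr),&\xi_{2k}&=(-1)^{p-k}I(s_k),\\
\eta_{2k-1}&=(-1)^{p+m+k}\bigl(u(s'_{k-1})-u(s'_k)\bigr),&\eta_{2k}&=(-1)^{p+m+k-1}I(s'_k).
\end{align*}
Vectors of $X\otimes\mathbb C$ correspond bijectively to complex voltages with $u(a_1)=0$. Under this correspondence \eqref{bc} is equivalent to
\[
\theta=0,\qquad\eta_j=(-1)^{m+j}t\,\xi_j\quad\text{for all }j.
\]
So for $t\neq0$ the determinant \eqref{det} vanishes if and only if $(-1)^mt\in\Sigma$. It does not vanish identically, and hence $\Sigma\subset\R$ by Lemma \ref{pencil}.
\end{proof}

\section{Recognising the annulus}\label{sec:recognise}

In this section $\Gamma$ is an arbitrary network with nodes $a_1,\dots,a_m,b_1,\dots,b_m$.

\begin{definition}
A partition of the nodes is \emph{forbidden} if, for some $s$, the pair $\{a_s,b_s\}$ is a block and two other blocks cross with respect to the cyclic order
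\begin{equation}\label{order}
a_{s+1},a_{s+2},\dots,a_{s+m-1},\ b_{s+m-1},\dots,b_{s+2},b_{s+1}.
\end{equation}
\end{definition}

Cutting an annulus along a path from $a_s$ to $b_s$ produces a disk with the boundary order \eqref{order}. So forbidden partitions do not occur in $\A(m,m)$. The main result of this section is a converse.

\begin{theorem}\label{annular}
Let $m\geq5$ and $L_{\tau_0}(\Gamma)>0$. Then $\Gamma$ is equivalent to a network in $\A(m,m)$ if and only if $L_\sigma(\Gamma)=0$ for every forbidden $\sigma$.
\end{theorem}

For a cycle $C$ in a graph, a \emph{$C$-cross} is a pair of disjoint paths whose ends alternate on $C$ and which are otherwise disjoint from $C$. We use the following case of the two disjoint paths theorem of Jung, Seymour, Shiloach, Thomassen and Robertson--Seymour.

\begin{theorem}[{see \cite[Theorem 1.3]{KTW}}]\label{twopaths}
Let $C$ be a cycle in a graph $H$, possibly with parallel edges. Suppose that every non-empty set of vertices disjoint from $C$ has at least four neighbours. If $H$ has no $C$-cross, then $H$ can be drawn in a disk with $C$ as the boundary circle.
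\end{theorem}

\begin{proof}[Proof of Theorem \ref{annular}]
Suppose that the forbidden measurements vanish. By repeated use of Lemma \ref{three} we may assume that $\Gamma$ is a simple graph and that
\begin{equation}\label{four}
\text{every non-empty set of interior vertices has at least four neighbours.}
\end{equation}
Since $L_{\tau_0}>0$, there are disjoint paths $P_i$ from $a_i$ to $b_i$. A \emph{bridge} is either an edge outside these paths with both ends on them, or a component of $\Gamma-\bigcup P_i$ together with all incident edges. Its vertices on the paths are its \emph{attachments}. A bridge is \emph{stable} if it has attachments on at least two paths. We choose the paths so as to maximise the number of vertices which lie off the paths and belong to stable bridges.

\smallskip
\emph{Step 1. All bridges are stable.}
Call a vertex of $P_i$ an \emph{anchor} if it is an end of $P_i$ or an attachment of a stable bridge. Suppose that an unstable bridge has attachments $x,y\in P_i$ with an anchor strictly between them. Reroute $P_i$ from $x$ to $y$ through this bridge. The vertices released from $P_i$ now lie in one bridge. It is attached to $x$ and, through the stable bridge at the anchor, to another path. Every old stable bridge is either absorbed into this one or remains stable. This contradicts maximality.

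So the attachments of each unstable bridge lie in a closed segment of some $P_i$ between two consecutive anchors $x,y$. Consider the vertices strictly between $x$ and $y$, together with the off-path vertices of all unstable bridges attached only to this segment. This set has no neighbours except $x$ and $y$, so it is empty by \eqref{four}. An unstable bridge would then be an edge parallel to an edge of $P_i$, which is impossible in a simple graph.

\smallskip
\emph{Step 2. Each bridge is attached to exactly two paths, and they are consecutive.}
We use the following observation, here and in Step 3. There are no disjoint connected subgraphs $Q,Q'$ which avoid $P_s$ and contain two pairs of nodes alternating in the order \eqref{order}. Indeed, take $P_s$, spanning trees of $Q$ and $Q'$, and the remaining nodes as one-vertex trees. They extend to a grove without any two of them merging, and its partition is forbidden.

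Suppose that a bridge is attached to non-consecutive paths $P_i,P_j$. Choose $s$ and $s'$ in the two different cyclic intervals between $i$ and $j$. Let $Q$ be the union of $P_i$, $P_j$ and a path joining them through the bridge, and let $Q'=P_{s'}$. This contradicts the observation. No three paths are pairwise consecutive, so the claim follows. We say that a bridge attached to $P_i$ and $P_{i+1}$ has \emph{type $i$}.

\smallskip
\emph{Step 3. The union of $P_i$, $P_{i+1}$ and the bridges of type $i$ can be drawn in a rectangle with $P_i$ and $P_{i+1}$ as opposite sides and with $a_i,a_{i+1}$ as adjacent corners.}
Take the union of $P_{i-1},P_i,P_{i+1},P_{i+2}$ and the bridges of types $i-1,i,i+1$. Contract $P_{i-1}$, together with the off-path vertices of the bridges of type $i-1$, to one vertex $\alpha$. In the same way contract $P_{i+2}$ and the off-path vertices of the bridges of type $i+1$ to a vertex $\beta$. Add six new edges forming the cycle
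\[
C=(\alpha,\ a_i,\ a_{i+1},\ \beta,\ b_{i+1},\ b_i),
\]
and call the resulting graph $H_0$. Since $m\geq5$, the path $P_{i+3}$ has not been used. A $C$-cross contains no edge of $C$. So it would give subgraphs $Q,Q'$ contradicting the observation for $s=i+3$, with $a_{i-1}$ in place of $\alpha$ and $a_{i+2}$ in place of $\beta$. Hence $H_0$ has no $C$-cross.

Call an inner vertex of $P_i$ or $P_{i+1}$ \emph{passive} if no bridge of type $i$ is attached to it. By \eqref{four} a passive vertex of $P_i$ is an attachment of a bridge of type $i-1$, so it is adjacent to $\alpha$. A maximal run of passive vertices of $P_i$ therefore has exactly three neighbours in $H_0$: two vertices of $P_i$, and $\alpha$. Replace each such run by a triangle of new edges on its neighbours, and treat $P_{i+1}$ and $\beta$ in the same way. Call the result $H$, and keep the names $P_i,P_{i+1}$ for the shortened paths. At most one of two disjoint paths uses edges of a given triangle, and that path can be rerouted through the run. So $H$ has no $C$-cross either.

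Let $U$ be a non-empty set of vertices of $H$ disjoint from $C$. If neither $\alpha$ nor $\beta$ is a neighbour of $U$, then $U$ has the same neighbours in $H$ as in $\Gamma$, and there are at least four. Suppose that $\alpha$ is a neighbour; the case of $\beta$ is symmetric. Then $U$ contains an inner vertex $v$ of $P_i$, so it has at least two neighbours on $P_i$. As $v$ is not passive, there is a path from $v$ through a bridge of type $i$ to $P_{i+1}$, and then along $P_{i+1}$ to $a_{i+1}$. The first vertex of this path outside $U$ is a fourth neighbour.

By Theorem \ref{twopaths}, $H$ can be drawn in a disk bounded by $C$. The paths $P_i$ and $P_{i+1}$ cut the disk into three parts. Each bridge of type $i$ is attached to both paths, so it lies in the middle part. This part is the required rectangle, once the passive vertices are restored by subdividing its sides.

\smallskip
Finally, glue the $m$ rectangles cyclically along the paths. By Steps 1 and 2 this gives a drawing of the whole of $\Gamma$ in an annulus, with the nodes in the required positions.
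\end{proof}

\section{Detecting integers}\label{sec:integer}

Fix $r\geq1$ and put
\[
d=2r+1,\qquad m=d+2.
\]
All constants in this section, including those implied by $O(\cdot)$, depend only on $r$. For $k\in\R^r$ define $E_j(k)$ by the formal expansion
\[
\prod_{i=1}^r(1+iz)^{k_i}=\sum_{j\geq0}E_j(k)z^j.
\]
It is a polynomial in $k$ of degree at most $j$ with rational coefficients.

\begin{definition}
Let $k\in\R^r$, $K\geq\max(1,|k_1|,\dots,|k_r|)$ and $\varepsilon>0$, and put $\delta=K\varepsilon$. The \emph{defect} of $\rho=(\rho_1,\dots,\rho_{m-1})\in\R^{m-1}$ is
\begin{equation}\label{defect}
R=\delta^{-2d-2}\sum_{j=1}^{d+1}\bigl(\rho_j-\varepsilon^jE_j(k)\bigr)^2.
\end{equation}
The defect of an admissible $f$ with $[f]_0>0$ is that of the vector $\rho_j=[f]_j/[f]_0$.
\end{definition}

\begin{proposition}\label{integer}
There are constants $\delta_0\in(0,1)$ and $C_0\geq1$ such that the following holds whenever $\delta\leq\delta_0$.
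\begin{enumerate}
\item If $k\in\Z_{\geq0}^r$, then $\prod_i(1+i\varepsilon z)^{k_i}$ has defect less than $1$.
\item If some admissible $f$ with $[f]_0>0$ has defect at most $1$, then there is $N\in\Z^r_{\geq0}$ such that $|k_i-N_i|\leq C_0K^{d+1}\varepsilon$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The coefficients of degree at least $m$ have sum $O(\delta^m)$. So $\rho_j=\varepsilon^jE_j(k)+O(\delta^{d+2})$, and $R=O(\delta^2)$.

(2) We first undo the reduction modulo $m$. The hypothesis gives
\begin{equation}\label{rho}
\rho_j=\varepsilon^jE_j(k)+O(\delta^{d+1})=O(\delta^j),\qquad1\leq j\leq d+1.
\end{equation}
Hence $[f]_0/f(1)=1-O(\delta)$, and $|f(\zeta)|/f(1)=1-O(\delta)$ for $\zeta=e^{2\pi\sqrt{-1}/m}$. A factor $1+xz$ of $f$ contributes to $|f(\zeta)|^2/f(1)^2$ the factor
\[
1-4\sin^2\Bigl(\frac\pi m\Bigr)\frac{x}{(1+x)^2}\ \leq\ \exp\Bigl(-\sin^2\Bigl(\frac\pi m\Bigr)\min(x,1/x)\Bigr).
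\]
So the numbers $\min(x,1/x)$ have sum $O(\delta)$. Rewriting the factors with $x>1$, we get
\[
f=c\,z^s\prod_l(1+x_lz)\prod_l(1+y_lz^{-1}),\qquad\sum x_l+\sum y_l=O(\delta),
\]
with $x_l,y_l\geq0$. The coefficient of $z^s$ is at least $c$, while $f(1)<2c$ if $\delta_0$ is small. So both $[f]_s$ and $[f]_0$ exceed $f(1)/2$, which forces $s\equiv0\pmod m$. We may therefore assume that $c=1$ and $s=0$.

The coefficient of $z^{-1}$ is at least $\sum y_l$, and so
\[
\sum y_l\leq[f]_{m-1}\leq2\rho_{d+1}=O(\delta^{d+1}).
\]
In the expansion of $f$, the terms containing some $y_l$ thus have total weight $O(\delta^{d+1})$. The terms of degree at least $m$ in the $x_l$ have total weight $O(\delta^m)$. It follows that $[f]_j=e_j(x)+O(\delta^{d+1})$ for $0\leq j\leq d$, where $e_j$ is the elementary symmetric function. Together with \eqref{rho} this gives
\[
e_j(x)=\varepsilon^jE_j(k)+O(\delta^{d+1}),\qquad1\leq j\leq d.
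\]

Newton's identities express the first $d$ power sums as fixed polynomials in $e_1,\dots,e_d$. Comparing logarithms shows that the same polynomials, evaluated at the numbers $\varepsilon^jE_j(k)$, give $\varepsilon^j\sum_ik_ii^j$. All the arguments are bounded, so
\[
\sum_lx_l^j=\varepsilon^j\sum_{i=1}^rk_i\,i^j+O(\delta^{d+1}),\qquad1\leq j\leq d.
\]
Put $t_l=x_l/\varepsilon$ and divide by $\varepsilon^j$. Since $\varepsilon\leq1$, for each fixed polynomial $h$ of degree at most $d$ with $h(0)=0$ we obtain
\begin{equation}\label{moments}
\sum_lh(t_l)=\sum_{i=1}^rk_i\,h(i)+O(K^{d+1}\varepsilon).
\end{equation}

Let $g(t)=t\prod_{j=1}^r(t-j)^2$. Let $h_i$ be the polynomial of degree at most $2r$ which vanishes at $0$, equals $1$ at $i$, vanishes at the other points of $\{1,\dots,r\}$, and has zero derivative at all of $1,\dots,r$. Let $\chi_i$ be the indicator function of the interval $(i-\frac12,i+\frac12)$. The difference $h_i-\chi_i$ vanishes at each zero of $g$ to at least the same order as $g$, and it grows more slowly at infinity. Hence $|h_i-\chi_i|=O(g)$ on $[0,\infty)$. Applying \eqref{moments} to $h_i$ and to $g$, we find that the non-negative integer $N_i=\sum_l\chi_i(t_l)$ satisfies
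\[
N_i=\sum_lh_i(t_l)+O\Bigl(\sum_lg(t_l)\Bigr)=k_i+O(K^{d+1}\varepsilon).\qedhere
\]
\end{proof}

\section{The space of electrical networks beyond the disk}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\C$ be any class of networks with $n_1+n_2$ labelled nodes which contains $\A=\A(n_1,n_2)$.
\begin{enumerate}
\item If $n_1,n_2\geq5$, then neither $\G(\C)$ nor the closure $\overline{\G(\A)}$ is semialgebraic. More strongly, the positive integers are first-order definable from either of these sets in the ordered field $\R$.
\item If $n_1\geq30$ and $n_2\geq21$, there is no algorithm which decides whether a given homogeneous integer polynomial in the $L_\sigma$ is non-negative on every network in $\A$.
\item If $n_1\geq30$ and $n_2\geq21$, there is no algorithm which decides whether a given homogeneous integer polynomial in the $L_\sigma$ is positive on every network in $\C$.
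\end{enumerate}
\end{theorem}

For parts (2) and (3) we need the negative solution of Hilbert's tenth problem with a fixed number of unknowns.

\begin{theorem}[Matiyasevich; see \cite{J}]\label{nine}
There is no algorithm which decides whether a given $D\in\Z[k_1,\dots,k_9]$ has a zero in $\Z^9_{\geq0}$.
\end{theorem}

\subsection{Forgetting nodes}

Let $5\leq m\leq\min(n_1,n_2)$. Choose consecutive nodes $a_1,\dots,a_m$ among the first $n_1$ and $b_1,\dots,b_m$ among the last $n_2$. Call them \emph{principal}, and call the others \emph{extra}. For a partition $\sigma$ of the principal nodes put
\[
\bar L_\sigma=\sum L_{\sigma'},
\]
the sum being over the partitions $\sigma'$ of all nodes which restrict to $\sigma$ and have a principal node in every block. If some $\bar L_\sigma$ is non-zero, these are the grove measurements of the same graph with the extra nodes declared interior. On $\A$ they vanish for all forbidden $\sigma$. Theorem \ref{annular}, Theorem \ref{roots} and \eqref{fold} give the following.

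\begin{lemma}\label{combine}
Suppose that a network has $\bar L_{\tau_0}>0$ and $\bar L_\sigma=0$ for all forbidden $\sigma$. Then there is an admissible $f$ with $\bar L_{\tau_j}=[f]_j$ for all $j$.
\end{lemma}

For $m=2r+3$, $k\in\Z_{\geq0}^r$ and $\varepsilon>0$ we define a \emph{test network} $T(k,\varepsilon)\in\A$. Take the stack of Example \ref{stack} with $k_i$ layers of parameter $i\varepsilon$ for each $i$, and one more layer of parameter $0$. Join each extra node by a single edge to $a_1$ or to $b_1$, whichever lies on its boundary circle. These edges have conductance $1$ unless stated otherwise. They belong to every grove counted by $\bar L$, so the numbers $\bar L_{\tau_j}$ are proportional to
\[
\Bigl[\,\prod_i(1+i\varepsilon z)^{k_i}\Bigr]_j .
\]
From now on the defect of a grove vector with $\bar L_{\tau_0}\neq0$ means the defect \eqref{defect} of $\rho_j=\bar L_{\tau_j}/\bar L_{\tau_0}$.

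\subsection{Proof of part (1)}

Take $r=1$, so that $d=3$ and $m=5$. Let $Y$ be $\G(\C)$ or $\overline{\G(\A)}$. Let $Z$ be the set of real numbers $k\geq1$ with the following property. There are arbitrarily small $\varepsilon>0$ for which $Y$ contains a point such that
\[
\bar L_\sigma=0\text{ for all forbidden }\sigma,\qquad\bar L_{\tau_0}\neq0,\qquad R<1,
\]
the defect being computed with $K=k$.

The test networks and Proposition \ref{integer}(1) show that $Z$ contains all positive integers. Conversely, let $k\in Z$. The last two conditions are open and the first holds on all of $\A$, so in both cases we may assume that the point comes from a network. By Lemma \ref{combine} and Proposition \ref{integer}(2), $k$ lies within $C_0k^4\varepsilon$ of an integer for arbitrarily small $\varepsilon$. Hence $Z=\{1,2,3,\dots\}$.

The set $Z$ is defined from $Y$ by a first-order formula. If $Y$ were semialgebraic, then so would be $Z$, by the Tarski--Seidenberg theorem. But an infinite discrete subset of $\R$ is not semialgebraic.\qed

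\subsection{Proof of parts (2) and (3)}

Take $r=9$, so that $d=19$ and $m=21$. There are at least nine extra nodes $w_1,\dots,w_9$ on the first circle. We work in the affine coordinates $\ell_\sigma=L_\sigma/L_\unc$ and put $\bar\ell_\sigma=\bar L_\sigma/L_\unc$. A rational polynomial in these coordinates can be turned into a homogeneous integer polynomial in the $L_\sigma$ which has the same sign on every network.

Let $D\in\Z[k_1,\dots,k_9]$ have degree $e\geq1$, and let $B$ be the sum of the absolute values of its coefficients. Fix once and for all an integer $A_0>\max(2C_0,1/\delta_0)$, and put $A=A_0eB$. Let $\kappa_i\geq0$ be the coordinate $\ell_\sigma$ of the partition whose only non-singleton block is $\{a_1,w_i\}$. Define
\[
k_i=\kappa_i-1,\qquad K=2+\sum_i\kappa_i,\qquad\varepsilon=\frac1{AK^{e+d+1}}.
\]
On every network $|k_i|+1\leq K$ and $\delta=K\varepsilon\leq\delta_0$. Both $\varepsilon^{-1}$ and $\delta^{-1}$ are polynomials in the coordinates, and therefore so is
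\[
\Psi=\varepsilon^{-2d-2}\,\bar\ell_{\tau_0}^{\,2}\bigl(4D(k)^2-1\bigr)+\delta^{-2d-2}\sum_{j=1}^{d+1}\Bigl(\varepsilon^{-d-1}\bar\ell_{\tau_j}-\varepsilon^{j-d-1}E_j(k)\,\bar\ell_{\tau_0}\Bigr)^2.
\]
It can be computed from $D$. If $\bar\ell_{\tau_0}=0$, then $\Psi\geq0$. Otherwise $\Psi$ has the sign of $4D(k)^2+R-1$.

\begin{lemma}\label{encode}
The following are equivalent:
\begin{itemize}
\item[(a)] $D$ has a zero in $\Z_{\geq0}^9$;
\item[(b)] some network in $\A$ has $\Psi=-1$;
\item[(c)] some network has $\Psi<0$ and $\bar L_\sigma=0$ for all forbidden $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a), and let $N$ be a zero. Compute $K$ and $\varepsilon$ from the values $\kappa_i=N_i+1$. Take the test network $T(N,\varepsilon)$, and give the edge $a_1w_i$ conductance $N_i+1$. Adding this edge is a bijection from the groves of type $\unc$ to the groves counted by $\kappa_i$, so $\kappa_i$ does take the value $N_i+1$. Thus $D(k)=0$, and $R<1$ by Proposition \ref{integer}(1). Hence $\Psi<0$. Now multiply all conductances of the stack by $\lambda>0$. This fixes the $\kappa_i$ and multiplies each $\bar\ell_{\tau_j}$ by $\lambda^m$, so it multiplies $\Psi$ by $\lambda^{2m}$. A suitable $\lambda$ gives (b).

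Clearly (b) implies (c).

Assume (c). Then $\bar L_{\tau_0}>0$, $R<1$ and $|D(k)|<\frac12$. By Lemma \ref{combine} and Proposition \ref{integer}(2) there is $N\in\Z_{\geq0}^9$ with
\[
|k_i-N_i|\leq C_0K^{d+1}\varepsilon=\frac{C_0}{AK^e}<1.
\]
All coordinates of $k$ and $N$ are at most $K$ in absolute value. The mean value theorem gives
\[
|D(k)-D(N)|\leq eBK^{e-1}\cdot\frac{C_0}{AK^e}<\frac12.
\]
So the integer $D(N)$ has absolute value less than $1$, and (a) holds.
\end{proof}

The forbidden measurements vanish on $\A$. By Lemma \ref{encode}, the inequality $\Psi\geq0$ therefore holds on $\A$ if and only if $D$ has no zero in $\Z^9_{\geq0}$. With Theorem \ref{nine} this proves part (2).

For part (3) consider
\[
\Phi=(\Psi+1)^2+\sum_{\sigma\text{ forbidden}}\bar\ell_\sigma .
\]
It is non-negative on every network, and it vanishes exactly when $\Psi=-1$ and all forbidden measurements are zero. If (a) holds, then $\Phi$ vanishes on a network in $\A\subset\C$, by (b). If $\Phi$ vanishes on a network in $\C$, then (c) holds, and hence so does (a). So $\Phi>0$ on $\C$ if and only if $D$ has no zero in $\Z^9_{\geq0}$. This completes the proof of Theorem \ref{main}.\qed

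\section{Applications}\label{sec:app}

\subsection{Arbitrary graphs and surfaces}

\begin{corollary}\label{classes}
Consider one of the following classes:
\begin{itemize}
\item all networks with $n$ nodes;
\item all planar networks with $n$ nodes in arbitrary positions;
\item all networks drawn on a fixed compact connected surface with non-empty boundary, other than the disk and the M\"obius band, with $n$ suitably placed boundary nodes.
\end{itemize}
For $n\geq10$ the set of grove vectors of the class is not semialgebraic. For $n\geq51$ the validity of strict polynomial inequalities on it is undecidable.
\end{corollary}

\begin{proof}
The first two classes contain $\A(n_1,n_2)$ whenever $n_1+n_2=n$. In the third case it suffices to find an embedded annulus each of whose boundary circles contains an arc of the boundary of the surface, and to place the nodes on these arcs. If there are two boundary components, take a collar of one and extend it by a finger to the other. Otherwise the surface contains a two-sided non-separating curve. Take a neighbourhood of this curve and extend its two sides by disjoint fingers to the boundary.
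\end{proof}

By \cite{L}, the grove vectors of networks in a disk form a semialgebraic set for every $n$. So the disk is the only compact connected orientable surface with boundary for which this holds for all placements of the boundary nodes.

\subsection{Cells and critical networks}

The theory in the disk rests on two finiteness statements: the compactified space has finitely many cells, and every network reduces to a critical one of bounded size. Both fail in the annulus.

\begin{corollary}
Let $n_1,n_2\geq5$.
\begin{enumerate}
\item The compactification $\overline{\G(\A(n_1,n_2))}$ is not definable in any o-minimal expansion of $\R$. In particular it is not a finite union of semialgebraic or globally subanalytic cells.
\item For every $M$ there is a network in $\A(n_1,n_2)$ which is not equivalent to any network with at most $M$ vertices, planar or not.
\end{enumerate}
\end{corollary}

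\begin{proof}
The positive integers are not definable in an o-minimal structure, which gives (1). Suppose that (2) fails for some $M$. Let $\C$ be the union of $\A(n_1,n_2)$ and the class of networks with at most $M$ vertices. Then $\G(\C)$ is a finite union of images of positive orthants under rational maps. So it is semialgebraic, contrary to Theorem \ref{main}.
\end{proof}

\subsection{Unweighted graphs}

\begin{corollary}
Part (2) of Theorem \ref{main} remains true for simple graphs with all conductances equal to $1$, that is, for the connection probabilities of a uniformly random grove.
\end{corollary}

\begin{proof}
Before the final rescaling, the network with $\Psi<0$ constructed in Lemma \ref{encode} has rational conductances. Replace an edge of conductance $p/q$ by $2p$ parallel paths of $2q$ unit edges each. The result is a simple graph in the annulus, and it is equivalent to the original network by the proof of Lemma \ref{three}.
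\end{proof}

\begin{remark}
Three questions are not settled here. First, Theorem \ref{annular} needs the forbidden measurements to vanish exactly. For arbitrary graphs we therefore treat the set of grove vectors itself and strict inequalities. A quantitative form of that theorem would be needed to reach the closure and non-strict inequalities. Second, our construction does not fit in the M\"obius band. Third, outside the disk the grove vector carries more information than the response matrix, which sees the determinant \eqref{det} only at $t=1$. Our proof does not decide whether the response matrices of annular networks form a semialgebraic set.
\end{remark}

\end{document}
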